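\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Constant-Rate Codes above the Gilbert--Varshamov Bound with Decoding in Time $n^{1+\varepsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraic geometric codes exceed the Gilbert--Varshamov bound, but over a fixed alphabet their known decoders take at least quadratic time. We construct additive codes above this bound which can be encoded, and decoded up to half their designed distance, in time $O(n^{1+\varepsilon})$. They exist for every relative distance $11/12\leqslant\delta<1$ and every sufficiently large alphabet whose size is a power of $4$, so their rates come arbitrarily close to $1/12$. One part of each symbol carries a multi-point code, which the decoder only needs to encode. The other part carries a list decodable code with as few light words as a random code. For small constant rates, a second construction reduces the gap to the Singleton bound to an arbitrarily small fraction of the gap of random codes, with the same running time.
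\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\mathcal X$ be a curve of genus $g$ over a finite field, let $D=P_1+\ldots+P_n$ be a sum of distinct rational places, and let $G$ be a divisor of degree less than $n$ whose support avoids $D$. Evaluating the Riemann--Roch space $\mathcal L(G)$ at the $P_i$ gives Goppa's code $C(\mathcal X,D,G)$. It has dimension at least $\deg G+1-g$ and minimum distance at least $n-\deg G$, see \cite{Stichtenoth}.

The main reason for the interest in these codes is that they can be better than random codes. Throughout the paper $\log$ has base $2$, $H$ is the binary entropy function, and $\sigma:=1-\delta$. Over an alphabet of size $q=2^s$, random codes of relative distance $\delta$ reach the Gilbert--Varshamov rate
\begin{equation}\label{eq:GV}
R_{GV}(q,\delta)=\sigma-\frac{H(\sigma)}{s}+\frac{\delta}{s}\log\frac1{1-2^{-s}} .
\end{equation}
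Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} exceeded this rate with modular curves, and explicit towers doing the same were found in \cite{GS,BBGS}. To use such codes one needs explicit bases and fast algorithms. With this purpose, C.~Hu and C.-A.~Zhao \cite{HuZhao} determined monomial bases for multi-point codes on a curve from \cite{BBGS}.

For long codes over a fixed alphabet, decoding is the expensive step. A.~K.~Narayanan and M.~Weidner \cite{NW} found multi-point codes above the bound (\ref{eq:GV}) with subquadratic encoding, but their decoder has exponent $1+\omega/2\geqslant2$, where $\omega$ is the exponent of matrix multiplication. The decoder of \cite{BRS} is fast when the curve has a function of small degree, whereas a nonconstant function on a curve with $n$ rational places has degree at least $n/(q+1)$. The recent decoders in \cite{Li} and \cite[Appendix A.3]{TwoFast} take quasi-quadratic time for a linear number of errors.

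Faster decoders are known for codes on or below the bound. V.~Guruswami and P.~Indyk \cite{GI05} obtained linear time from the construction of Alon, Edmonds and Luby \cite{AEL}. In \cite{GI04} they used list decoding to decode Thommesen's concatenated codes \cite{Thommesen}, which meet the bound, at small rates. This was brought to nearly linear time in \cite{HRW}. We are not aware of a published family which has rate above (\ref{eq:GV}) and is decodable up to half its distance in subquadratic time.

In this paper we construct such families. An \emph{additive code} is an $\F_2$-subspace of $(\F_2^s)^n$. Its rate is its dimension divided by $sn$, and distances count symbols of $\F_2^s$. We say that a pair $(R,\delta)$ is \emph{attained in time $n^{1+\varepsilon}$} over $\F_2^s$ if, for infinitely many $n$, there is an additive code of length $n$ with the following properties:
\begin{enumerate}
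\item its rate is at least $R$ and its minimum distance is at least $\delta n$;
\item deterministic algorithms encode it, and correct every pattern of fewer than $\delta n/2$ errors, in time $O(n^{1+\varepsilon})$ on a random access machine;
\item a randomized polynomial time procedure produces the code and the tables used by these algorithms, with probability $1-o(1)$.
\end{enumerate}
Implied constants may depend on all parameters except the length. Our main result is the following.

\begin{thm}\label{thm:main}
Let $11/12\leqslant\delta<1$ and $\varepsilon>0$. For every sufficiently large even $s$, there is a rate $R>R_{GV}(2^s,\delta)$ such that $(R,\delta)$ is attained in time $n^{1+\varepsilon}$ over $\F_2^s$.
\end{thm}

Thus the decoder corrects more errors than half the Gilbert--Varshamov distance at the same rate. The margin in Theorem \ref{thm:main} is small. At lower rates the term $H(\sigma)>\sigma\log(1/\sigma)$ in (\ref{eq:GV}) can be replaced by a constant multiple of $\sigma$.

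\begin{thm}\label{thm:second}
There is an absolute constant $C$ with the following property. For each $\varepsilon>0$ there is $\sigma_0>0$ such that, for $0<\sigma\leqslant\sigma_0$ and every sufficiently large even $s$, the pair $(\sigma-C\sigma/s,\ 1-\sigma)$ is attained in time $n^{1+\varepsilon}$ over $\F_2^s$.
\end{thm}

To prove Theorem \ref{thm:main} we split a symbol into $a+b$ bits, with $a\approx5s/7$ and $b\approx2s/7$. An algebraic geometric code on the first $a$ bits loses about $a2^{-a/2}$ bits per symbol against the Singleton bound. The messages which vanish there are separated by the last $b$ bits. Because this alphabet is smaller, the last term of (\ref{eq:GV}) gains about $2^{-b}$ bits, which outweighs the loss. Finally, the last $b$ bits have enough room to determine the whole message by list decoding.

We do not obtain a fast decoder for the codes $C(\mathcal X,D,G)$ themselves. Our codes do not reach the Tsfasman--Vl\u{a}du\c{t}--Zink bound, they are only $\F_2$-linear, and the range $\delta<11/12$ is left open.

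Section II describes a multi-point code with a fast encoder. Section III constructs the list decodable code and estimates its weights. Theorems \ref{thm:main} and \ref{thm:second} are proved in Sections IV and V.

\section{The multi-point codes on the tower}

The material of this section is a variant of the construction in \cite{NW}, and we prove it in the form needed later. Let $a$ be even and $\ell:=2^{a/2}$. The Garcia--Stichtenoth tower consists of the fields $F_t:=\F_{\ell^2}(x_0,\ldots,x_t)$ with
\begin{equation}\label{eq:tower}
x_{i+1}^{\ell}+x_{i+1}=\frac{x_i^{\ell}}{x_i^{\ell-1}+1}.
\end{equation}
Put $\Omega:=\{\alpha\in\F_{\ell^2}\mid\alpha^\ell+\alpha\neq0\}$, a set of size $\ell^2-\ell$.

\begin{prop}[\cite{GS}]\label{prop:GS}
\begin{enumerate}
\item $[F_t:\F_{\ell^2}(x_i)]=\ell^t$ for $0\leqslant i\leqslant t$, and the pole of $x_0$ is totally ramified in $F_t/F_0$.
\item The genus of $F_t$ is at most $\ell^{t+1}$.
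\item The places $x_0=\alpha_0$ with $\alpha_0\in\Omega$ split completely in $F_t$. The places above them correspond to the solutions $(\alpha_0,\ldots,\alpha_t)\in\Omega^{t+1}$ of (\ref{eq:tower}).
\end{enumerate}
\end{prop}

Fix an integer $\lambda\geqslant2$. For $t\geqslant\lambda$ choose $0=t_0<t_1<\ldots<t_\lambda=t$ with $d_i:=t_i-t_{i-1}\leqslant\lceil t/\lambda\rceil$. The subfield $F^{(i)}:=\F_{\ell^2}(x_{t_{i-1}},\ldots,x_{t_i})$ is isomorphic to $F_{d_i}$. Let $g_i$ be its genus, and let $Q_i$ be the unique pole of $x_{t_{i-1}}$ in it. By the Riemann--Roch Theorem there are elements $y_{i,j}\in F^{(i)}$, $0\leqslant j<\ell^{d_i}$, with pole divisor $(2g_i+j)Q_i$.

\begin{prop}\label{prop:basis}
Let $\nu\geqslant1$. The $\nu\ell^t$ elements
\[
x_0^{e}\,y_{1,j_1}\cdots y_{\lambda,j_\lambda},\qquad 0\leqslant e<\nu,\quad 0\leqslant j_i<\ell^{d_i},
\]
are linearly independent over $\F_{\ell^2}$. They lie in $\mathcal L(G)$ for a divisor $G$ of $F_t$ which is supported on the poles of the $x_i$ and has degree at most $(\nu+3\lambda\ell)\ell^t$.
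\end{prop}

\begin{proof}
For fixed $i$, the valuations of the $y_{i,j}$ at $Q_i$ are distinct modulo $\ell^{d_i}$. So these elements are a basis of $F^{(i)}$ over $\F_{\ell^2}(x_{t_{i-1}})$. They therefore span $F_{t_i}$ over $F_{t_{i-1}}$, and by comparing degrees they are a basis of this extension too. Hence their products are a basis of $F_t$ over $F_0$, which gives the independence.

Take for $G$ the sum of the pole divisor of $x_0^{\nu}$ and the conorms of the divisors $(2g_i+\ell^{d_i})Q_i$. Since $[F_t:F^{(i)}]=\ell^{t-d_i}$, each conorm has degree at most $3\ell^{d_i+1}\ell^{t-d_i}=3\ell^{t+1}$.
\end{proof}

\begin{cor}\label{cor:A}
Let $0<\sigma<1$ and $\ell>7\lambda/\sigma$, and let $2n$ be a large power of $\ell$. There is an $\F_2$-linear map $A:\F_2^{K_A}\to(\F_2^a)^n$ with
\[
(\sigma-7\lambda/\ell)\,an\leqslant K_A\leqslant\sigma an
\]
such that $A(u)$ has at most $\sigma n$ zero symbols for every $u\neq0$. After a polynomial time precomputation, $A$ can be evaluated in time $O(n^{1+1/\lambda})$.
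\end{cor}

\begin{proof}
Write $2n=\ell^{t+2}$. Choose $\ell^2/2$ elements of $\Omega$, and let $D$ be the sum of the $n$ places above them. Apply Proposition \ref{prop:basis} with $\nu:=\lfloor\sigma\ell^2/2\rfloor-3\lambda\ell$, so that $\deg G\leqslant\sigma n$. Let $A$ send a vector of coefficients to the corresponding word of $C(\mathcal X,D,G)$, where $\mathcal X$ is the curve of $F_t$. Then $K_A=a\nu\ell^t$ lies in the stated range, and a nonzero element of $\mathcal L(G)$ has at most $\sigma n$ zeros in $D$.

The coefficients form an array indexed by $(e,j_1,\ldots,j_\lambda)$. We first replace the index $e$ by $\alpha_0$, evaluating polynomials of bounded degree. Then, for $i=1,\ldots,\lambda$, we replace $j_i$ by $(\alpha_{t_{i-1}+1},\ldots,\alpha_{t_i})$. For each value of the other indices this is a multiplication by the $\ell^{d_i}\times\ell^{d_i}$ matrix of values of the $y_{i,j}$, which depends only on $i$ and $\alpha_{t_{i-1}}$. So step $i$ costs $O(n\ell^{d_i})=O(n^{1+1/\lambda})$. The matrices are computed in polynomial time by the algorithms of \cite{Hess,Shum}.
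\end{proof}

\section{The auxiliary code $B$}

We need a code which can be list decoded quickly, and whose weights obey an estimate precise enough to retain a term of size $2^{-b}$. The construction comes after two lemmas.

The first lemma concerns the folded Reed--Solomon codes of \cite{GR}. Its proof follows the linear algebraic decoder of \cite{GW} and the fast implementation in \cite{GHKS}. The last step is a deterministic substitute for the pruning of \cite{KRSW}.

\begin{lem}\label{lem:FRS}
For $L\geqslant1$ and $0<\kappa<1$ there are integers $h,L'$ and a number $\eta>0$ with the following property. Let $\K$ be a finite field, let $\gamma\in\K^*$ have order at least $hm$, and let $1\leqslant k\leqslant(1-\kappa)m$. For $f\in\K[X]$ of degree less than $hk$, define the blocks
\[
f[j]:=\bigl(f(\gamma^{jh}),\ldots,f(\gamma^{jh+h-1})\bigr),\qquad0\leqslant j<m .
\]
Given sets $S_j\subseteq\K^h$ of size at most $L$, one can compute, with $m(\log m)^{O(1)}$ operations in $\K$, a list of at most $L'$ polynomials which contains every $f$ with $f[j]\in S_j$ for all but at most $\eta m$ indices $j$.
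\end{lem}

\begin{proof}
Put $r:=\lceil4L/\kappa\rceil$, $h:=\lceil4r/\kappa\rceil$, $\eta:=\kappa/(4r)$, $L':=2L^r$ and $\Delta:=\lceil Lhm/r\rceil$. We pad each $S_j$ to a list with exactly $L$ entries.

\emph{Interpolation.} We find polynomials $T_0,\ldots,T_r$, not all zero, with $\deg T_0<\Delta+hk$ and $\deg T_u<\Delta$ for $u\geqslant1$, such that
\[
T_0(\gamma^{jh+i})+\sum_{u=1}^rT_u(\gamma^{jh+i})\,y_{i+u-1}=0
\]
for all $j$, all $(y_0,\ldots,y_{h-1})\in S_j$ and all $0\leqslant i\leqslant h-r$. They exist because there are more than $Lhm$ unknowns. After interpolating the entries of the lists, the conditions become $L$ linear congruences for the $T_u$ modulo $\prod_{j,i}(X-\gamma^{jh+i})$. Taking the $L$ quotients as further unknowns gives a Hermite--Pad\'e problem with a bounded number of equations and unknown polynomials, all of degree $O(m)$. It is solved within the stated time by \cite{BL} and fast polynomial arithmetic \cite{GG}.

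If $f$ is one of the required polynomials, then
\begin{equation}\label{eq:functional}
T_0(X)+\sum_{u=1}^rT_u(X)f(\gamma^{u-1}X)=0 .
\end{equation}
Indeed, the left side has degree less than $\Delta+hk\leqslant(1-3\kappa/4)hm+1$. It has at least $(1-\eta)m(h-r+1)\geqslant(1-\kappa/2)hm$ roots, and $\kappa hm/4\geqslant1$.

\emph{Solving the equation.} If $T_1=\ldots=T_r=0$, there is no such $f$. Otherwise let $X^e$ be the largest power of $X$ dividing $T_1,\ldots,T_r$. Let $c_u$ be the coefficient of $X^e$ in $T_u$, and put $\Phi(Y):=\sum_{u\geqslant1}c_uY^{u-1}\neq0$. For $i<hk$, the coefficient of $X^{e+i}$ in (\ref{eq:functional}) is $\Phi(\gamma^i)f_i$ plus an affine function of $f_0,\ldots,f_{i-1}$. We have $\Phi(\gamma^i)=0$ for fewer than $r$ values of $i$. The equations belonging to the other values of $i$ define an affine space $W$, of dimension less than $r$, which contains every required $f$.

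For given values of the free coefficients we solve this triangular system by halving. We find the lower half of the coefficients, subtract their contribution by $r$ polynomial multiplications, and find the upper half. Thus we obtain a parametrization of $W$ and, by multi-point evaluation, of all its blocks.

\emph{Pruning.} Let $W_0$ be the vector space parallel to $W$. Let $U(j)\subseteq W_0^*$ be spanned by the $h$ evaluation maps of block $j$. We distribute the blocks into $M:=\lceil\kappa m/r\rceil$ bins, and write $U_i$ for the sum of the $U(j)$ over the blocks in bin $i$. Block $j$ goes into the first bin with $U(j)\not\subseteq U_i$, and is discarded if there is none. At all times $U_1\supseteq\ldots\supseteq U_M$, so this bin is found by binary search. Each bin receives fewer than $r$ blocks.

At the end $U_M=W_0^*$. Otherwise a nonzero element of $W_0$ would vanish on all blocks outside the first $M-1$ bins. There are at least $m-(M-1)r>k$ of these, which contradicts the degree bound.

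Hence the blocks of any one bin determine an element of $W$, and each bin yields at most $L^r$ elements compatible with its lists. A required $f$ arises from all but at most $\eta m\leqslant M/4$ bins. We sort the elements by their parameters and output those which arise from at least $M/2$ bins. There are at most $2L^r$ of them.
\end{proof}

Using the lemma twice makes the blocks short enough for exhaustive search.

\begin{lem}\label{lem:outer}
For $L\geqslant1$ and $0<\kappa<1$ there is $\eta>0$ with the following property. For each fixed integer $c\geqslant1$ and all large $N$, one can construct in polynomial time an additive code $\mathcal O\subseteq(\F_2^w)^m$ such that
\begin{enumerate}
\item $c$ divides $m$, $w=\Theta(\log\log N)$ and $wm=(1+o(1))N$;
\item the projection of $\mathcal O$ to any set $I$ of blocks has dimension at least $(1-\kappa)w|I|$;
\item $\mathcal O$ is encoded in time $N(\log N)^{O(1)}$. Given at most $L$ candidates for each block, one can compute in the same time a list of $O(1)$ messages which contains every message whose codeword misses the candidates in at most $\eta m$ blocks.
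\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:FRS} gives constants $(h_1,L_1,\eta_1)$ for $(L,\kappa/4)$ and $(h_2,L_2,\eta_2)$ for $(L_1,\kappa/4)$. Put $\eta:=\eta_1\eta_2$.

The first code has $m_1:=c\lceil\log N\rceil$ blocks, and $k_1$ is the largest multiple of $h_2$ not exceeding $(1-\kappa/4)m_1$. Its field is $\F_{2^v}$, where $v$ is minimal with $2^v>h_1m_1$. A block has $w:=h_1v$ bits. A message has $wk_1$ bits, which we view as $h_2$ elements of $\K:=\F_{2^{wk_1/h_2}}$.

The second code is defined over $\K$, with $m_2:=\lfloor N/(wm_1)\rfloor$ blocks and $k_2:=\lfloor(1-\kappa/4)m_2\rfloor$. We have $\log|\K|=\Theta(\log N\log\log N)$, and at most $(h_2m_2)^2$ elements of $\K^*$ have order less than $h_2m_2$. So a suitable $\gamma$ is found in polynomial time.

Let $\mathcal O$ be obtained by encoding each block of the second code with the first. Its $m:=m_1m_2$ blocks form $m_2$ groups, and 1) holds.

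Any $k_2$ blocks of the second code can be prescribed freely, and so can any $k_1$ blocks of the first. Choose the $k_2$ groups which meet $I$ most, and in each of them choose as many blocks of $I$ as possible, up to $k_1$. This gives at least $(k_1/m_1)(k_2/m_2)|I|\geqslant(1-\kappa)|I|$ blocks which can be prescribed freely, proving 2).

If at most $\eta m$ blocks miss their candidates, then at most $\eta_2m_2$ groups contain more than $\eta_1m_1$ such blocks. So 3) follows by applying Lemma \ref{lem:FRS} to every group and then to the second code.
\end{proof}

We now define $B$, as a random version of the construction in \cite{AEL} with independent inner codes as in \cite{Thommesen}. Fix $0<\tau\leqslant1/2$, $0<\kappa<1/2$ and $\beta>0$ with
\begin{equation}\label{eq:capacity}
\beta<4-H(\tau)-\tau\log15 .
\end{equation}
Choose $\tau<\tau'<15/16$ and $\zeta>0$ with $\beta+2\zeta\leqslant4-H(\tau')-\tau'\log15$. Put $\nu:=\lceil5/\zeta\rceil$ and $L:=2^\nu$, and let $\eta$ be given by Lemma \ref{lem:outer}. Let $c$ be any integer with
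\begin{equation}\label{eq:c}
2(\tau'-\tau)^2\eta c\geqslant3,
\end{equation}
and put $b:=4c$. We identify $\F_2^b$ with $\F_{16}^c$.

Take the code $\mathcal O$ with $N=\lfloor\beta cn\rfloor$. For large $n$ its dimension satisfies $K_B\geqslant(1-2\kappa)\beta cn$. Divide its $m$ blocks into $c$ layers of equal size, and make the following choices independently.
\begin{enumerate}
\item For each layer, choose a uniformly random partition of $\{1,\ldots,n\}$ into sets $V_j$ indexed by the blocks of that layer. The sizes are prescribed, each being $\mu$ or $\mu+1$, where $\mu:=\lfloor cn/m\rfloor$.
\item For each block $j$, choose a uniformly random $\F_2$-linear map $G_j:\F_2^w\to\F_{16}^{V_j}$.
\end{enumerate}
Note that $m=o(n)$, $\mu\to\infty$ and $w=(\beta+o(1))\mu$.

Let $(o_j)\in\mathcal O$ encode the message $x\in\F_2^{K_B}$. In each layer the vectors $G_j(o_j)$ fit together to a word of $\F_{16}^n$. These $c$ words are the components of
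\[
B(x)\in(\F_{16}^c)^n=(\F_2^b)^n .
\]

For a set $I$ of blocks and $Y\subseteq\{1,\ldots,n\}$, put
\[
X(I,Y):=\sum_{j\in I}|V_j\cap Y|,\qquad M(I):=\sum_{j\in I}|V_j| .
\]
In each layer, the union of the $V_j$ with $j\in I$ is a uniformly random set of prescribed size. Hoeffding's comparison of sampling without and with replacement \cite[Theorem 4]{Hoeffding} therefore gives, for every $\xi>0$,
\begin{equation}\label{eq:mgf}
\E\,\xi^{X(I,Y)}\leqslant\bigl(1+(\xi-1)|Y|/n\bigr)^{M(I)} .
\end{equation}

\begin{prop}\label{prop:decode}
The map $B$ can be evaluated in time $n(\log n)^{O(1)}$. With probability $1-o(1)$ it also has the following property. For every $y\in(\F_2^b)^n$, one can compute in time $n(\log n)^{O(1)}$ a list of $O(1)$ messages which contains every $x$ with $d(B(x),y)\leqslant\tau n$.
\end{prop}

\begin{proof}
Call $j$ \emph{crowded} if $G_j$ maps more than $L$ vectors into some Hamming ball of radius $\tau'|V_j|$. We use the argument of \cite{ZP}. Among more than $2^\nu$ vectors there are $\nu$ linearly independent ones, and the images of independent vectors are independent and uniform. A ball occupies a fraction at most $2^{-(\beta+2\zeta)|V_j|}$ of the space, and $w\leqslant(\beta+\zeta)|V_j|$ for large $n$. So $j$ is crowded with probability at most
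\[
16^{|V_j|}\,2^{w\nu}\,2^{-\nu(\beta+2\zeta)|V_j|}\leqslant2^{-\mu}.
\]
By Markov's inequality, with probability $1-o(1)$ at most $\eta m/2$ blocks are crowded.

Next fix $Y$ with $|Y|\leqslant\tau n$ and $I$ with $|I|\geqslant\eta m/2$. Then $M(I)\geqslant\eta cn/3$. The Chernoff--Hoeffding bound applies because of (\ref{eq:mgf}), and with (\ref{eq:c}) it yields
\[
\Pr\bigl[X(I,Y)\geqslant\tau'M(I)\bigr]\leqslant\exp\bigl(-2(\tau'-\tau)^2M(I)\bigr)\leqslant e^{-n}.
\]
There are at most $2^{n+m}$ pairs $(I,Y)$. Hence, with probability $1-o(1)$, every set $Y$ of size at most $\tau n$ satisfies $|V_j\cap Y|\leqslant\tau'|V_j|$ for all but at most $\eta m/2$ blocks $j$.

Assume both events. For each $j$, try all $2^w=(\log n)^{O(1)}$ vectors $o$. Keep those for which $G_j(o)$ is within $\tau'|V_j|$ of the corresponding part of $y$, and keep none if there are more than $L$. If $d(B(x),y)\leqslant\tau n$, the true block $o_j$ is kept for all but at most $\eta m$ indices. Now apply Lemma \ref{lem:outer}.
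\end{proof}

The next proposition is the estimate on which Theorem \ref{thm:main} rests. Condition (\ref{eq:capacity}) bounds $\beta$ from above. We now also need a bound from below, which makes zero blocks too rare to produce extra light words.

\begin{prop}\label{prop:weights}
Let $0<\sigma<1$ and $\delta=1-\sigma$, and suppose that
\begin{equation}\label{eq:generic}
(1-\kappa)\beta>\log(1+15\sigma).
\end{equation}
Let $x\in\F_2^{K_B}$ be uniformly random and independent of $B$. The probability, over $x$ and $B$, that $B(x)$ has at least $\sigma n$ zero symbols is at most
\[
2^{-(\sigma b-H(\sigma)+\sigma\delta2^{-b})n+o(n)} .
\]
\end{prop}

\begin{proof}
Let $Z$ be the set of zero positions of $B(x)$. Put $z:=\lceil\sigma n\rceil$ and $\theta:=1-z/n$. For $z<i\leqslant n$ we have
\[
\binom iz\geqslant\Bigl(\frac{i}{i-z}\Bigr)^{i-z}\geqslant\theta^{-(i-z)},
\]
and the outer inequality also holds for $i=z$. Therefore
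\begin{equation}\label{eq:firstmoment}
\Pr\bigl[|Z|\geqslant z\bigr]\leqslant\sum_{|Y|=z}\E\Bigl[\mathbf 1_{Y\subseteq Z}\ \theta^{|Z\setminus Y|}\Bigr].
\end{equation}

Fix $Y$, and condition on $x$ and on the partitions. Let $I(x)$ be the set of blocks with $o_j=0$. For $j\notin I(x)$ the vectors $G_j(o_j)$ are independent and uniform. So the $cn$ entries of $B(x)$ in $\F_{16}$ are independent, and each is either uniform or identically zero.

Exactly $X(I(x),Y)$ of the $cz$ entries at the positions of $Y$ are identically zero. Each position outside $Y$ belongs to $Z$ with probability at least $2^{-b}$. The conditional expectation of the term in (\ref{eq:firstmoment}) is thus at most
\begin{equation}\label{eq:conditional}
2^{-bz}\,16^{X(I(x),Y)}\,\bigl(1-(1-\theta)2^{-b}\bigr)^{n-z}.
\end{equation}

By Lemma \ref{lem:outer}, $\Pr[I(x)=I]\leqslant2^{-(1-\kappa)w|I|}$ for every $I$. The message is independent of the partitions, so (\ref{eq:mgf}) with $\xi=16$ gives
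\[
\E\,16^{X(I(x),Y)}\leqslant\sum_I\Bigl(2^{-(1-\kappa)w}\,(1+15z/n)^{\mu+1}\Bigr)^{|I|}\leqslant2^m
\]
for large $n$. The last step uses (\ref{eq:generic}) and $w=(\beta+o(1))\mu$.

The last factor in (\ref{eq:conditional}) is at most $2^{-\sigma\delta2^{-b}n+O(1)}$. Since $m=o(n)$ and there are $2^{H(\sigma)n+o(n)}$ sets $Y$, the proposition follows.
\end{proof}

\section{The code $C_{\delta,s}$}

In this section $0<\sigma\leqslant1/12$, $\delta=1-\sigma$ and $\tau:=\delta/2$. We first check that the two conditions on $\beta$ are compatible.

\begin{lem}\label{lem:beta}
There are $\beta>0$ and $0<\kappa<1/2$ which satisfy (\ref{eq:capacity}), (\ref{eq:generic}) and $(1-2\kappa)\beta>14\sigma$.
\end{lem}

\begin{proof}
The function $\log(1+15\sigma)+\frac{1-\sigma}2\log15$ increases on $[0,1/12]$. Its value at $1/12$ is $\log\frac94+\frac{11}{24}\log15<2.97$. As $H(\tau)\leqslant1$, we can choose $\beta$ with
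\[
\log(1+15\sigma)<\beta<4-H(\tau)-\tau\log15,
\]
and then $\kappa$ with $(1-2\kappa)\beta>\log(1+15\sigma)$. Finally $\log\frac94>\frac{14}{12}$, so concavity gives $\log(1+15\sigma)\geqslant14\sigma$ on $[0,1/12]$.
\end{proof}

Fix such $\beta$ and $\kappa$, and an integer $\lambda\geqslant\max(2,1/\varepsilon)$. For large even $s$ put
\[
c:=\lceil s/14\rceil,\qquad b:=4c,\qquad a:=s-b,\qquad\ell:=2^{a/2}.
\]
Then (\ref{eq:c}) holds and $\ell>7\lambda/\sigma$. Let $2n$ be a large power of $\ell$, take the maps $A$ and $B$ of Sections II and III, and put
\[
K':=\bigl\lfloor\bigl(\sigma b-H(\sigma)+\sigma\delta2^{-b-1}\bigr)n\bigr\rfloor .
\]
This is positive for large $s$. Since $H(\sigma)\geqslant\sigma\delta$, we have
\[
K_A+K'\leqslant\sigma sn\leqslant14\sigma cn\leqslant K_B .
\]
Identify $\F_2^{K_B}$ with the field of $2^{K_B}$ elements, and choose a nonzero element $\alpha$ uniformly and independently of $B$. We define
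\[
C_{\delta,s}:=\Bigl\{\bigl(A(u),\,B(\alpha\cdot(u,u',0))\bigr)\ \Big|\ u\in\F_2^{K_A},\ u'\in\F_2^{K'}\Bigr\}\subseteq(\F_2^a\times\F_2^b)^n ,
\]
where $(u,u',0)$ is padded with zeros to $K_B$ bits.

\begin{prop}\label{prop:parameters}
With probability $1-o(1)$ the following holds.
\begin{enumerate}
\item The code $C_{\delta,s}$ has dimension $K_A+K'$ and minimum distance at least $\delta n$.
\item It can be encoded, and decoded from fewer than $\delta n/2$ errors, in time $O(n^{1+1/\lambda})$.
\end{enumerate}
\end{prop}

\begin{proof}
1) If $u\neq0$, then $A(u)$ already has weight at least $\delta n$ by Corollary \ref{cor:A}.

If $u=0$ and $u'\neq0$, then $\alpha\cdot(0,u',0)$ is uniform among the nonzero messages of $B$. An event has at most twice the probability for this distribution that it has for a uniform message. By Proposition \ref{prop:weights}, the expected number of $u'\neq0$ whose word has at least $\sigma n$ zeros is at most
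\[
2^{K'+1}\,2^{-(\sigma b-H(\sigma)+\sigma\delta2^{-b})n+o(n)}\leqslant2^{-\sigma\delta2^{-b-1}n+o(n)}=o(1).
\]
So with probability $1-o(1)$ every nonzero message gives a word of weight at least $\delta n$.

2) Encoding needs one evaluation of $A$, one of $B$, and one multiplication in the field, which takes time $n(\log n)^{O(1)}$ by \cite{GG}.

To decode, apply Proposition \ref{prop:decode} to the last $b$ bits of the received symbols. Multiply each of the $O(1)$ candidates by $\alpha^{-1}$, and encode those which have the form $(u,u',0)$. The transmitted word is among the results. By 1), it is the only one at distance less than $\delta n/2$ from the received word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All choices above are made in randomized polynomial time, so it remains to compare the rates. By Corollary \ref{cor:A},
\[
\frac{K_A+K'}n\geqslant\sigma s-H(\sigma)+\sigma\delta2^{-b-1}-\frac{7\lambda a}{\ell}-\frac1n ,
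\]
whereas (\ref{eq:GV}) gives $sR_{GV}(2^s,\delta)\leqslant\sigma s-H(\sigma)+2^{1-s}$. From $b\leqslant2s/7+4$ we obtain
\[
2^{-b-1}\geqslant2^{-4s/14-5},\qquad 1/\ell\leqslant2^{-5s/14+2}.
\]
Hence, for large $s$ and then large $n$, the rate of $C_{\delta,s}$ is at least $R_{GV}(2^s,\delta)+\sigma\delta2^{-b-2}/s$.
\end{proof}

\begin{example}
For $\delta=11/12$ we have $\log(1+15\sigma)<1.170$ and $4-H(\tau)-\tau\log15>1.209$. So we may take $\beta=1.2$ and $\kappa=0.01$. For large even $s$ the codes lie above the Gilbert--Varshamov bound, have rate greater than $1/12-0.414/s$, and correct every pattern of fewer than $11n/24$ errors.
\end{example}

\section{The layered code $C'_{\delta,s}$}

For Theorem \ref{thm:second} we use several multi-point codes. Each of them is covered by a list decodable encoding of the message of the next one. As in superposition coding, the decoder removes them one after another.

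Take the map $B$ with $\tau=1/2$, $\beta=1$ and $\kappa=1/4$. Condition (\ref{eq:capacity}) holds because $3-\frac12\log15>1$. Fix $c$ as in (\ref{eq:c}). Then $b=4c$ is an absolute constant and $K_B\geqslant bn/8$.

Let $\lambda\geqslant\max(2,1/\varepsilon)$ and $a_1:=2\lceil\sigma^{-1/2}\rceil$. If $\sigma$ is small enough in terms of $\lambda$, then
\begin{equation}\label{eq:small}
\sigma\leqslant\frac1{48},\qquad a_1\geqslant\max(b,6),\qquad\sigma a_1\leqslant\frac b8,\qquad\sum_{a\geqslant a_1}7\lambda a\,2^{-a/2}\leqslant\sigma .
\end{equation}

For large even $s$ we write $s=b+a_1+\ldots+a_J$ with even numbers $a_i<a_{i+1}\leqslant3a_i$. To do so, take as many terms of $a_1,a_1+2,a_1+4,\ldots$ as possible, and add the remainder to the last one. Let $2n$ be a large common power of the numbers $2^{a_i/2}$. By (\ref{eq:small}), Corollary \ref{cor:A} applies to each $a_i$ and gives maps $A_i:\F_2^{K_i}\to(\F_2^{a_i})^n$ with $K_i\leqslant\sigma a_in$.

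We have $K_1\leqslant K_B$, so $B$ restricts to a map $B_0:\F_2^{K_1}\to(\F_2^b)^n$. For $1\leqslant i<J$,
\[
K_{i+1}\leqslant3\sigma a_in\leqslant\frac{a_in}{16}\leqslant\lfloor a_i/b\rfloor K_B .
\]
Placing $\lfloor a_i/b\rfloor$ copies of $B$ side by side and padding with zeros, we obtain a linear map $B_i:\F_2^{K_{i+1}}\to(\F_2^{a_i})^n$. By Proposition \ref{prop:decode}, with probability $1-o(1)$ every $B_i$ can be list decoded from $n/2$ errors in time $n(\log n)^{O(1)}$, with lists of size $O(1)$.

The code $C'_{\delta,s}$ encodes $(u_1,\ldots,u_J)$, where $u_i\in\F_2^{K_i}$, as the word with components
\[
B_0(u_1),\quad A_1(u_1)+B_1(u_2),\quad\ldots,\quad A_{J-1}(u_{J-1})+B_{J-1}(u_J),\quad A_J(u_J).
\]
We number these components $0,1,\ldots,J$.

\begin{proof}[Proof of Theorem \ref{thm:second}]
For a nonzero message, let $i$ be the largest index with $u_i\neq0$. Then component $i$ equals $A_i(u_i)$, which has weight at least $\delta n$. So the encoding is injective and the minimum distance is at least $\delta n$. By Corollary \ref{cor:A} and (\ref{eq:small}),
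\[
\frac1n\sum_{i=1}^JK_i\geqslant\sigma(s-b)-\sum_{i=1}^J7\lambda a_i2^{-a_i/2}\geqslant\sigma s-(b+1)\sigma .
\]
This is the stated rate with $C=b+1$.

Suppose that fewer than $\delta n/2$ symbols are in error. List decoding component $0$ gives $O(1)$ candidates for $u_1$. For every candidate for $(u_1,\ldots,u_i)$ with $i<J$, subtract $A_i(u_i)$ from component $i$ and list decode the result with respect to $B_i$. If the candidate is correct, the result is within distance $n/2$ of $B_i(u_{i+1})$, so the new list contains $u_{i+1}$.

As $J$ does not depend on $n$, we end with $O(1)$ messages, one of which is correct. We encode them all and return the one whose word is at distance less than $\delta n/2$ from the received word. Both encoding and decoding use $O(1)$ evaluations of the maps $A_i$, and therefore take time $O(n^{1+1/\lambda})$.
\end{proof}

\end{document}
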